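\documentclass{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sA}{\mathcal{A}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\debar}{\overline{\partial}}
\newcommand{\MC}{\operatorname{MC}}
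\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\At}{\operatorname{At}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\cw}{\operatorname{cw}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\gr}{\operatorname{gr}}

\title{Higher semiregularity maps via supersymmetric trace identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14D15, 17B70, 32G08}
\keywords{curved DG-algebras, Chern--Simons forms, trace identities, L-infinity maps, semiregularity}

\begin{document}

\begin{abstract}
We refine the Chern--Simons $L_\infty$ liftings of semiregularity maps by taking into account the polynomial identities satisfied by the trace. For every coherent sheaf on a compact K\"ahler manifold this gives a higher semiregularity map, which annihilates all obstructions and through which the Buchweitz--Flenner maps factor. We determine exactly, in terms of the dimension and of the local Betti numbers of a complex of sheaves, when the refinement can be strict.
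\end{abstract}

\maketitle

\section{Introduction}

Here we describe the background and the main geometric consequence of this work. The precise statements are collected in Section~\ref{sec.statements}.

A semiregularity map sends the obstruction space of a deformation problem to a space defined by Hodge theory, and is expected to vanish on the obstructions. The notion goes back to Severi and to Kodaira and Spencer for divisors, and to Bloch \cite{bloch} for locally complete intersections. For a coherent sheaf $\sF$ on a complex manifold $X$, Buchweitz and Flenner \cite{BF} introduced the maps
\[ \tau_k\colon \Ext^2_X(\sF,\sF)\to H^{k+2}(X,\Omega^k_X),\qquad \tau_k(x)=\frac{(-1)^k}{k!}\Tr(\At(\sF)^kx),\]
and showed that they vanish on curvilinear obstructions.

For projective $X$ they vanish on all obstructions. Pridham \cite{Pri} deduced this from Goodwillie's theorem. He also proved that, when $X$ is deformed, the maps $\tau_k$ measure the failure of $\ch(\sF)$ to remain a Hodge class. Perry \cite{Perry} has recently built on this to treat equivariant noncommutative varieties. A second proof is due to Bandiera, Lepri and Manetti \cite{BLM}, after the case $k=1$ in \cite{LM}. They use Chern--Simons classes of curved DG-pairs to lift each $\tau_k$ to an $L_\infty$ morphism with abelian target, for sheaves having a locally free resolution.

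These results use each component of the Chern character separately. There is more information in the relations between the components. We say that an object $\sF$ of $D^b_{\rm coh}(X)$ has \emph{local rank at most $(a|b)$} if, for every $x\in X$,
\[ \sum_{i\text{ even}}\dim H^i(\sF\otimes^L\C_x)\le a,\qquad \sum_{i\text{ odd}}\dim H^i(\sF\otimes^L\C_x)\le b.\]
If $X$ is compact, every $\sF$ satisfies such a bound. One may take $(r|0)$ for a vector bundle of rank $r$, $(1|1)$ for a line bundle on a divisor, and $(2|1)$ for the ideal of a locally complete intersection of codimension two. The bound is preserved by deformations, and it forces the Thom--Porteous polynomials of the deeper degeneracy loci to vanish on $\ch(\sF)$; compare \cite{Kos,Pra}. We show that these relations can be made to hold for differential forms, simultaneously for all infinitesimal perturbations of a superconnection. The Chern--Simons transgression then produces secondary and higher invariants on the common kernel of the $\tau_k$.

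\begin{theorem}[see Theorems~\ref{thm.kahler} and~\ref{thm.sharp}]
Let $X$ be a compact K\"ahler manifold of dimension $n$, and let $\sF\in D^b_{\rm coh}(X)$ have local rank at most $(a|b)$. There is a higher semiregularity map $\tau^{a|b}$ on $\Ext^2_X(\sF,\sF)$, induced by an $L_\infty$ morphism with abelian target, such that
\[ \{\text{obstructions to deformations of }\sF\}\ \subset\ \ker\tau^{a|b}\ \subset\ \bigcap_{k\ge0}\ker\tau_k .\]
The second inclusion is strict for some pair $(X,\sF)$ if and only if $ab>0$ and $n\ge(a+1)(b+1)$.
\end{theorem}

No locally free resolution is required. The refinement is already strict for sheaves on projective manifolds: we give a line bundle on a smooth connected divisor for which $\Ext^2\neq0$, every $\tau_k$ is zero, and $\tau^{1|1}$ is injective. We also prove the analogue for $\tau^{a|b}$ of Pridham's theorem on families.

Besides the transgression of \cite{BLM}, we use several known ideas. Homotopy fibres of Hodge filtrations were used as targets of period maps by Fiorenza, Iacono and Manetti \cite{FM,IM}. Our target is built from Quillen's Lie model \cite{Qui}, and its Hodge theory follows the pattern of \cite{Mor,CCM}. The choice of connections for which characteristic forms vanish identically is in the spirit of Baum and Bott \cite{BB}.

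\section{Trace identities and statement of the main results}\label{sec.statements}

Let $\K$ be a field of characteristic $0$. A \emph{curved DG-algebra} $(A,d,R)$ is a graded associative unital $\K$-algebra with a derivation $d$ of degree $1$ and an element $R\in A^2$ such that $dR=0$ and $d^2=[R,-]$. In a \emph{curved DG-pair} $(A,I)$ we are also given a homogeneous two-sided ideal $I$ with $dI\subset I$ and $R\in I$. Then $L=A/I$ is a DG-Lie algebra. In \cite{BLM} the ideal $I$ is only a Lie ideal. That case reduces to ours by composing with $A/I\to A/IA$.

\begin{definition}
Let $C$ be a commutative DG-algebra with a decreasing multiplicative filtration by subcomplexes $F^pC$, where $F^pC=C$ for $p\le0$. A \emph{filtered trace} on $(A,I)$ is a degree zero linear map $\Tr\colon A\to C$ that commutes with $d$, vanishes on graded commutators, and satisfies $\Tr(I^k)\subset F^kC$.
\end{definition}

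Let $\Lambda=\K[p_1,p_2,\ldots]$, where $p_k$ has weight $k$ and degree $2k$. Let $J\subset\Lambda$ be a proper homogeneous ideal and put $S=\Lambda/J$.

Let $\fm$ be a nilpotent commutative DG-algebra without unit, and put $\fm^+=\K\oplus\fm$. An element $y\in(A\otimes\fm^+)^1$ has curvature $R_y=R+dy+y^2$ and defines a Chern--Weil homomorphism
\[ \cw(y)\colon\Lambda\to C\otimes\fm^+,\qquad p_k\mapsto\Tr(R_y^k).\]
Its values are closed, because $dR_y+[y,R_y]=0$.

\begin{definition}\label{def.adapted}
Given $h\in A^{-1}$ and $y\in(A\otimes\fm)^1$, put
\begin{equation}\label{eq.natural}
y^\natural=y-R_y\,(1+hy)^{-1}h\ \in (A\otimes\fm^+)^1 .
\end{equation}
We say that $h$ is \emph{$S$-adapted} if $\cw(y^\natural)$ vanishes on $J$ for all $\fm$ and $y$.
\end{definition}

We now define the target. Fix $N\ge1$ and a homogeneous basis $\{e_i\}$ of the part of $S$ of weights $1,\ldots,N$. Let $w_i$ be the weight of $e_i$, and write $e_ie_j=\sum c_{ij}^ke_k$ when $w_i+w_j\le N$. Let $\fl$ be the free graded Lie algebra on generators $v^i$ of weight $w_i$ and degree $1-2w_i$, modulo the elements of weight $>N$. Give it the differential
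\[ dv^k=-\frac12\sum_{i,j}c^k_{ij}[v^i,v^j].\]
This is the truncated Quillen model of $S$. We write $\fl_w$ for the part of weight $w$, and $\fl_w^{(s)}$ for the part of weight $w$ and Lie length $s$. The latter has degree $s-2w$.

If $\psi\colon S\to C'$ is a morphism of commutative DG-algebras, then $\sum v^i\otimes\psi(e_i)$ is a Maurer--Cartan element of $\fl\otimes C'$. Put
\[ \fg=\fl\otimes C,\qquad F^p\fg=\bigoplus_w\fl_w\otimes F^{p+w}C.\]
An $S$-adapted element $h$ therefore gives Maurer--Cartan elements
\[ \Gamma(y)=\sum_iv^i\otimes\cw(y^\natural)(e_i)\in\fg\otimes\fm^+,\qquad \gamma=\Gamma(0)\in F^0\fg.\]
Let $\fg_\gamma$ be $\fg$ with the differential $d_\gamma=d+[\gamma,-]$, and put
\[ \fh=\{u\in\fg_\gamma[t,dt]\mid u(0)=0,\ u(1)\in F^0\fg\},\qquad \ft=F^{-1}\fg_\gamma/F^0\fg_\gamma.\]
The DG-Lie algebra $\fh$ is the homotopy fibre of $F^0\fg_\gamma\to\fg_\gamma$. The map
\[ \varpi\colon\fh\to(\fg_\gamma/F^0\fg_\gamma)[-1],\qquad \varpi\big(u_0(t)+dt\,u_1(t)\big)=-\int_0^1u_1(t)\,dt,\]
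is a quasi-isomorphism of complexes \cite[Section 2]{IM}.

Finally, put $q=1-dh$. Define an algebra morphism $\phi\colon\Lambda\to\gr_FC$ and, for $x\in L$, a $\phi$-derivation $\iota_x\colon\Lambda\to\gr_FC$ by
\begin{equation}\label{eq.iota}
\phi(p_k)=\Tr\big((Rq)^k\big)\in\gr_F^kC,\qquad \iota_x(p_k)=k\Tr\big((Rq)^{k-1}xq\big)\in\gr_F^{k-1}C.
\end{equation}

\begin{theorem}\label{thm.algebraic}
Let $(A,I)$ be a curved DG-pair with a filtered trace and an $S$-adapted element $h$. Then $\phi$ and every $\iota_x$ vanish on $J$, and
\[ \iota\colon L\to\ft[-1],\qquad\iota(x)=\sum_iv^i\otimes\iota_x(e_i),\]
is a morphism of complexes. Every graded linear section of $A\to L$ determines an $L_\infty$ morphism $\Sigma\colon L\rightsquigarrow\fh$ whose linear component satisfies $\varpi\Sigma_1=\iota$.
\end{theorem}

\begin{remark}\label{rem.ev}
For $k\le N$, let $\ev_k\colon\fl\to\K$ kill the brackets and send $v^i$ to the coefficient of $e_i$ in $p_k$. Then $\ev_k\varpi$ is a morphism from $\fh$ to the abelian DG-Lie algebra $(C/F^kC)[2k-2]$.

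Take $J=0$, $h=0$, and let $C$ be the square zero extension $\K\oplus A/[A,A]$, filtered by the images of the ideals $I^k$. By \eqref{eq.Sigma} below, $\ev_k\varpi\Sigma$ is then $k!$ times the Chern--Simons lifting $\sigma^{k-1}$ of \cite{BLM}. Thus the main theorem of that paper is the case in which no identity is imposed.
\end{remark}

The identities occurring in geometry are those of the supertrace. From now on $\K=\C$, except in Section~\ref{sec.lifting}. Let $J_{a|b}$ be the kernel of
\[ \Lambda\to\C[x_1,\ldots,x_a,y_1,\ldots,y_b],\qquad p_k\mapsto\sum x_i^k-\sum y_j^k,\]
and denote the image of $P$ by $P(x|y)$. The quotient $S_{a|b}=\Lambda/J_{a|b}$ is the ring of supersymmetric polynomials. Put $\mu=(a+1)(b+1)$. We use the following facts from \cite{BeRe}; see also \cite[I.3, Example 23]{Mac}.
\begin{itemize}
\item The ideal $J_{a|b}$ is spanned by the Schur functions whose diagram contains the rectangle with $a+1$ rows and $b+1$ columns. In particular it is zero in weights $<\mu$.
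\item The Schur function of this rectangle, evaluated in $(a+1|b+1)$ variables, is $\prod_{i,j}(x_i-y_j)$.
\end{itemize}

Let $X$ be a compact complex manifold of dimension $n$, and let $\sF\in D^b_{\rm coh}(X)$ have local rank at most $(a|b)$. In Section~\ref{sec.connections} we construct a curved DG-pair such that $L$ controls the deformations of $\sF$, a trace with values in the de Rham algebra of $X$, and an $S_{a|b}$-adapted element. Taking $N=n+1$, we define the \emph{higher semiregularity map}
\[ \tau^{a|b}=H^i(\iota)\colon\Ext^i_X(\sF,\sF)\to\TT^i:=H^{i-1}(\ft).\]
Here $\ft=\bigoplus_w\fl_w\otimes A_X^{w-1,*}$ is a Harrison complex of $S_{a|b}$ with coefficients in the Dolbeault algebra. The Lie length filters $\TT^i$, and the $s$-th layer is a subquotient of
\[ \bigoplus_w\fl^{(s)}_w\otimes H^{w+i-s}(X,\Omega_X^{w-1}).\]
In particular $\TT^*$ is finite dimensional. The classical maps appear in the layer $s=1$.

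\begin{theorem}\label{thm.kahler}
In this situation, assume that $X$ is K\"ahler.
\begin{enumerate}
\item The map $\tau^{a|b}$ is induced by an $L_\infty$ morphism from $L$ to the abelian DG-Lie algebra $\TT^*$. Hence it annihilates all obstructions to deformations of $\sF$.
\item For $0\le k\le n$ we have $\ev_{k+1}\tau^{a|b}=\pm(k+1)!\,\tau_k$.
\item The kernel of $\tau^{a|b}$ depends only on $\sF$, $a$ and $b$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm.sharp}
Consider the above maps on $\Ext^2_X(\sF,\sF)$.
\begin{enumerate}
\item If $ab=0$ or $n<\mu$, then $\ker\tau^{a|b}=\bigcap_k\ker\tau_k$.
\item If $ab>0$ and $n\ge\mu$, there are a projective $n$-fold $X$ with $H^{k+2}(X,\Omega^k_X)=0$ for all $k$, and a complex $\sF$ of local rank at most $(a|b)$, such that $\tau^{a|b}\ne0$. If moreover $a\ge b$ and $n\ge2\mu$, then $\sF$ can be chosen to be a sheaf.
\item There are a projective tenfold $X$ with $H^{k+2}(X,\Omega^k_X)=0$ for all $k$, and a line bundle $\sF$ on a smooth connected divisor of $X$, such that $\Ext^2_X(\sF,\sF)=\C$ and $\tau^{1|1}$ is injective.
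\end{enumerate}
\end{theorem}

A deformation $X_B$ of $X$ over a local Artin $\C$-algebra $B$ gives a deformed Hodge filtration $F_B^p$ on $A_X^*\otimes B$, and hence on $\fg\otimes B$. We say that $\gamma$ \emph{remains Hodge} on $X_B$ if its gauge orbit under $\exp(\fg^0\otimes\fm_B)$ meets $F^0_B(\fg\otimes B)$. Applying the maps $\ev_k$, one sees that $\ch(\sF)$ then remains a Hodge class.

\begin{theorem}\label{thm.family}
Let $\sF$ be a coherent sheaf of local rank at most $(a|b)$ on a compact K\"ahler manifold $X$. Let $X_B$ be a deformation of $X$, and let $\fj\subset\fm_B$ be an ideal with $\fj\,\fm_B=0$. Let $o\in\Ext^2_X(\sF,\sF)\otimes\fj$ be the obstruction to extending to $X_B$ a given deformation of $\sF$ over $X_{B/\fj}$. Then $\tau^{a|b}(o)=0$ if and only if $\gamma$ remains Hodge on $X_B$.

In particular, if $\tau^{a|b}$ is injective on $\Ext^2_X(\sF,\sF)$, then $\sF$ extends flatly to $X_B$ if and only if $\gamma$ remains Hodge on $X_B$.
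\end{theorem}

\section{Multiplicative Chern--Simons classes and $L_\infty$ liftings}\label{sec.lifting}

We use the functorial description of $L_\infty$ morphisms. For $\fm$ nilpotent and finite dimensional, $\MC(L\otimes\fm)$ is the set of morphisms of DG-coalgebras from the dual of $\fm$ to the reduced bar construction of $L$. The bar construction is the directed union of its finite dimensional DG-subcoalgebras. Hence an $L_\infty$ morphism $L\rightsquigarrow M$ is the same thing as a natural transformation
\[ \MC(L\otimes\fm)\to\MC(M\otimes\fm).\]
When $\fm^2=0$, this transformation is the linear component tensored with $\fm$. This determines the linear component, since every element of $L$ occurs as a coefficient of a degree one cocycle of $L\otimes\fm$ for a suitable acyclic $\fm$.

\begin{proof}[Proof of Theorem~\ref{thm.algebraic}]
Let $x\mapsto\tilde x$ be the given section. For $x\in\MC(L\otimes\fm)$, apply Definition~\ref{def.adapted} to the nilpotent algebra $\fm[t,dt]$ and to $y=t\tilde x$, and put
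\begin{equation}\label{eq.Sigma}
\Sigma(x)=\Gamma(t\tilde x)-\gamma\ \in\ \fg_\gamma[t,dt]\otimes\fm .
\end{equation}
This is a Maurer--Cartan element, it is natural in $\fm$, and it vanishes at $t=0$.

The Maurer--Cartan equation for $x$ says that $R_{\tilde x}\in I\otimes\fm^+$. By \eqref{eq.natural} we get $\tilde x^\natural-\tilde x\in I\otimes\fm^+$, so the curvature of $\tilde x^\natural$ also lies in $I\otimes\fm^+$. Thus $\cw(\tilde x^\natural)$ sends the elements of weight $w$ into $F^wC\otimes\fm^+$. This means that the value of $\Sigma(x)$ at $t=1$ lies in $F^0\fg\otimes\fm$. So $\Sigma(x)\in\MC(\fh\otimes\fm)$, and we have defined an $L_\infty$ morphism.

It remains to compute its linear component. The curvature of $0^\natural=-Rh$ is
\[ R^\natural=R-R\,dh+RhRh\equiv Rq\pmod{I^2}.\]
Hence $\phi$ is the graded morphism associated with $\cw(0^\natural)$, and it vanishes on $J$.

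Suppose that $\fm^2=0$, so that $x$ is a cocycle, and let $y=t\tilde x$. Modulo $I$ we have
\[ R_y\equiv dt\,x,\qquad y^\natural\equiv tx-dt\,xh,\qquad R_{y^\natural}\equiv d(y^\natural)\equiv dt\,x-dt\,x\,dh=dt\,xq .\]
Therefore $R_{y^\natural}=R^\natural+dt\,\tilde xq+z$ with $z\in I\otimes\fm[t,dt]$. By cyclicity of the trace,
\[ \Tr(R_{y^\natural}^k)-\Tr\big((R^\natural)^k\big)=k\Tr\big((R^\natural)^{k-1}(dt\,\tilde xq+z)\big)\equiv dt\,\iota_x(p_k)\pmod{F^k}.\]
Since $\fm^2=0$ and the filtration is multiplicative, every $P\in\Lambda$ of weight $w$ satisfies
\[ \cw(y^\natural)(P)-\cw(0^\natural)(P)\equiv dt\,\iota_x(P)\pmod{F^w}.\]
This shows that $\iota_x$ vanishes on $J$. As the $v^i$ are odd, it also gives $\Sigma(x)\equiv-dt\,\iota(x)$ modulo $F^0\fg$. Thus $\varpi\Sigma_1=\iota$, and in particular $\iota$ is a morphism of complexes.
\end{proof}

\section{Adapted superconnections}\label{sec.connections}

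From now on $S=S_{a|b}$, $J=J_{a|b}$, and $\Tr$ is the supertrace. A graded bundle or free module has rank at most $(a|b)$ if its even part has rank $\le a$ and its odd part has rank $\le b$. The first lemma is classical.

\begin{lemma}\label{lem.matrix}
Let $Z$ be an even endomorphism of a free module of rank at most $(a|b)$ over a graded commutative $\C$-algebra. Then $P(\Tr Z,\Tr Z^2,\ldots)=0$ for every $P\in J$.
\end{lemma}

\begin{proof}
It suffices to treat the generic even supermatrix of size $(a|b)$. By Zariski density we may give its even entries complex values such that the resulting numerical matrix $Z_0$ has distinct eigenvalues. Diagonalize $Z_0$. The operator $[Z_0,-]$ is invertible on off-diagonal matrices. So the off-diagonal entries of $Z$ can be removed by conjugation, order by order in the odd variables. For a diagonal matrix the assertion is the definition of $J$.
\end{proof}

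Let $M$ be a smooth manifold, possibly with boundary, and let $E$ be a graded complex vector bundle of finite rank on $M$. Let $D$ be a superconnection of total degree $1$ on $E$, whose component $\delta$ of form degree zero satisfies $\delta^2=0$. Then $A=A^*_M(\End E)$ is a curved DG-algebra, with $d=[D,-]$ and $R=D^2$.

\begin{definition}
An \emph{$(a|b)$-contraction} is a smooth endomorphism $h_0$ of $E$ of degree $-1$ with the following property. Near every point there is a graded subbundle $V\subset E$ such that $h_0V=0$, $h_0\delta|_V=\Id$, and $E/(V\oplus\delta V)$ has rank at most $(a|b)$.
\end{definition}

The first two conditions imply that $\delta$ is injective on $V$ and that $V\cap\delta V=0$. The subbundles $V$ are not required to agree on overlaps.

\begin{proposition}\label{prop.adapted}
If $h_0$ is an $(a|b)$-contraction, then
\[ h=\big(1+[D-\delta,h_0]\big)^{-1}h_0\]
is $S$-adapted.
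\end{proposition}

\begin{proof}
The element $[D-\delta,h_0]\in A^0$ has positive form degree, so it is nilpotent and $h$ is defined. The assertion is local. Let $\beta_1,\ldots,\beta_m$ be a homogeneous frame of $V$ over a small open set $U$. Since $h_0\beta_j=0$, we have $h_0D\beta_j=\beta_j+[D-\delta,h_0]\beta_j$. Hence
\begin{equation}\label{eq.h}
h\beta_j=0,\qquad hD\beta_j=\beta_j .
\end{equation}
Let $y\in(A\otimes\fm)^1$. We let $D$ act on $A_U^*(E)\otimes\fm^+$, including in it the differential of $\fm$. Put $D_y=D+y$ and $h_y=(1+hy)^{-1}h$. From \eqref{eq.h} we get
\[ h_y\beta_j=0,\qquad h_yD_y\beta_j=(1+hy)^{-1}(\beta_j+hy\beta_j)=\beta_j.\]
Consequently the superconnection $D^\natural=D+y^\natural=D_y-R_yh_y$ satisfies
\[ D^\natural\beta_j=D_y\beta_j,\qquad (D^\natural)^2\beta_j=R_y\beta_j-R_yh_yD_y\beta_j=0 .\]
Its curvature $R_{y^\natural}=(D^\natural)^2$ therefore kills both $\beta_j$ and $D^\natural\beta_j$.

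Consider the nilpotent ideal of $A_U^*\otimes\fm^+$ generated by $\fm$ and by the forms of positive degree. Modulo this ideal, the sections $\beta_j,D^\natural\beta_j$ reduce to the frame $\beta_j,\delta\beta_j$ of $V\oplus\delta V$. So they are part of a basis of $A_U^*(E)\otimes\fm^+$, and the quotient by their span is free of rank at most $(a|b)$. The supertraces of the powers of $R_{y^\natural}$ can be computed on this quotient, and Lemma~\ref{lem.matrix} applies.
\end{proof}

To construct contractions, assume that $M$ is compact and that $H^*(E_x,\delta_x)$ has dimension at most $(a|b)$ for every $x$. Choose Hermitian metrics on the bundles $E^i$, and put $\Delta=\delta\delta^*+\delta^*\delta$. We have $\ker\Delta_x\cong H^*(E_x,\delta_x)$, and the ordered eigenvalues of $\Delta_x$ are continuous in $x$. So there is $\kappa>0$ such that
\begin{equation}\label{eq.kappa}
\dim\bigoplus_{\lambda\le\kappa}\ker(\Delta_x-\lambda)\le(a|b)\qquad\text{for all }x\in M.
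\end{equation}

\begin{lemma}\label{lem.contraction}
Let $f$ be a smooth function with $f(\lambda)=1/\lambda$ for $\lambda\ge\kappa$. Then $h_0=f(\Delta)\delta^*$ is an $(a|b)$-contraction.
\end{lemma}

\begin{proof}
Given $x$, choose $\kappa'>\kappa$ such that $\Delta_x$ has no eigenvalue in $(\kappa,\kappa']$. Near $x$, the eigenspaces of $\Delta$ with eigenvalue $>\kappa'$ span a smooth subbundle $K(\kappa')$ of corank at most $(a|b)$. It is an acyclic subcomplex, equal to $V\oplus\delta V$ with $V=\delta^*K(\kappa')$. On $V$ we have $\delta^*=0$ and $h_0\delta=f(\Delta)\Delta=\Id$.
\end{proof}

We now specialize to a compact complex manifold $X$, and write $\sA$ for the sheaf of $(0,*)$-forms. A flat $\debar$-superconnection $D''$ of total degree $1$ on a graded bundle $E$ defines a DG-module $\sE=(\sA\otimes E,D'')$ over $\sA$. We use two results from \cite{Block,BSW,BoRo}.
\begin{itemize}
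\item Locally, $\sE$ is isomorphic to the tensor product of $\sA$ with a finite complex of free $\Oh_X$-modules of finite rank.
\item The functor $(E,D'')\mapsto\sE$ is an equivalence from the homotopy category of these objects to $D^b_{\rm coh}(X)$.
\end{itemize}

Let $(E,D'')$ represent $\sF$. Then $H^*(E_x,\delta_x)=H^*(\sF\otimes^L\C_x)$. Choose a $(1,0)$-connection $\nabla'$ on each $E^i$, and put
\[ D=D''+\nabla',\quad A=A_X^{*,*}(\End E),\quad I=A_X^{>0,*}(\End E),\quad F^pC=A_X^{\ge p,*}.\]
Then $(A,I)$ is a curved DG-pair and the supertrace is a filtered trace. The quotient $L=(A_X^{0,*}(\End E),[D'',-])$ is a model of $R\!\Hom(\sF,\sF)$, the DG-Lie algebra that controls the deformations of $\sF$ \cite{FIM,Wei}. The class of $R$ in $I/I^2$ is $[D'',\nabla']$, which represents $\pm\At(\sF)$.

If $\sF$ has local rank at most $(a|b)$, then Lemma~\ref{lem.contraction} and Proposition~\ref{prop.adapted} provide an $S$-adapted element $h$. This is the element used in the definition of $\tau^{a|b}$.

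\section{Hodge theory of the target}\label{sec.hodge}

The DG-Lie algebra $\fh$ is not abelian in general. To prove that it is homotopy abelian we need a real structure on $\fg_\gamma$. By a \emph{homotopy} between two morphisms of DG-algebras $S\to A_X^*$ we mean a morphism $S\to A^*_{X\times[0,1]}$ restricting to them at the two ends.

\begin{lemma}\label{lem.real}
There is a unitary connection $\nabla$ on $E$, preserving the grading, such that $p_k\mapsto\Tr(\nabla^{2k})$ defines a morphism $S\to A^*_X$. This morphism is joined to $\cw(0^\natural)$ by a chain of two homotopies.
\end{lemma}

\begin{proof}
Let $g$ be a positive smooth function with $g(\lambda)=\lambda^{-1/2}$ for $\lambda\ge\kappa$. For $u\in[0,1]$ put $\delta_u=g(\Delta)^u\delta$.

\emph{The connection.} Choose $\kappa_0>\kappa$ for which \eqref{eq.kappa} still holds. For $\kappa'\in(\kappa,\kappa_0)$, the bundle $K(\kappa')$ is defined on the open set $U(\kappa')$ where $\kappa'$ is not an eigenvalue of $\Delta$. Choose finitely many such numbers $\kappa_j$, and compact sets $M_j\subset U(\kappa_j)$ whose interiors cover $X$. Call a unitary connection preserving the grading \emph{$j$-good} if it preserves $K(\kappa_j)$ and makes $\delta_1$ parallel on $K(\kappa_j)$.

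Each point $x$ has a neighbourhood contained in $U(\kappa_j)$ for those $j$ with $x\in M_j$, and disjoint from the other sets $M_j$. On this neighbourhood the relevant bundles $K(\kappa_j)$ are nested. They split the largest one orthogonally into pieces of the form $V'\oplus\delta_1V'$, with $\delta_1$ isometric on $V'$. Choose unitary connections on each $V'$ and on the orthogonal complement of the largest bundle, and transport them to $\delta_1V'$. This gives a local connection that is $j$-good for all the relevant $j$. Being $j$-good is a convex condition. So a partition of unity gives a global connection $\nabla$ that is $j$-good on the interior of $M_j$ for every $j$.

\emph{First homotopy.} On $X\times[0,1]$ consider the superconnection
\[ du\,\partial_u+\delta_u+(1-u)(D-\delta)+u\nabla .\]
The endomorphism $g(\Delta)^{-u}h_0$ is an $(a|b)$-contraction for it, with the same subbundles $V$. Apply Proposition~\ref{prop.adapted} with $y=0$. We get a homotopy from $\cw(0^\natural)$ to the Chern--Weil morphism of $\nabla+\zeta$, where
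\[ \zeta=\delta_1-(\delta_1+\nabla)^2h_1\]
and $h_1$ is the adapted element at $u=1$.

\emph{Second homotopy.} We claim that the Chern--Weil morphism of $du\,\partial_u+\nabla+u\zeta$ vanishes on $J$. Over the interior of $M_j$ this superconnection preserves the decomposition $E=K\oplus K^\perp$, where $K=K(\kappa_j)$. On $K$, the operators $\delta_1$ and $\delta_1^*$ are parallel, $[\delta_1,\delta_1^*]=\Id$, and $h_1=\delta_1^*$. Writing $\Theta=\nabla^2$, we have on $K$
\[ \zeta=\delta_1-\Theta\delta_1^*,\qquad (du\,\partial_u+\nabla+u\zeta)^2=(1-u^2)\Theta+du\,\zeta .\]
The operator $\Theta^k=[\delta_1,\delta_1^*\Theta^k]$ has supertrace zero on $K$. So does $\Theta^{k-1}\zeta$, because it changes the degree in $E$ by $\pm1$. Hence only $K^\perp$ contributes to the Chern--Weil forms, and Lemma~\ref{lem.matrix} proves the claim. At $u=0$ we obtain the Chern--Weil morphism of $\nabla$.
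\end{proof}

\begin{proposition}\label{prop.strict}
If $X$ is compact K\"ahler, then $d_\gamma$ is strict for the filtration $F$. Equivalently, $H^*(F^p\fg_\gamma)\to H^*(\fg_\gamma)$ is injective for all $p$.
\end{proposition}

\begin{proof}
We use Deligne's theorem on mixed Hodge complexes \cite[8.1.5 and 8.1.9]{Del}. Let $(G,W,F)$ be a bounded complex with two finite filtrations. Suppose that $(G,W)$ is joined by filtered quasi-isomorphisms to the complexification of a real filtered complex. Suppose also that the differential of each $\gr^W_mG$ is strict for $F$, and that $F$ makes $H^j(\gr^W_mG)$ a finite dimensional real Hodge structure of weight $j+m$. Then the differential of $G$ is strict for $F$.

Take the basis $\{e_i\}$ to be rational. Give $\fl$ the real structure in which the real points of $\fl_w$ are $(\sqrt{-1})^w$ times the obvious ones. Then the Maurer--Cartan element $\gamma_\nabla$ defined by the unitary connection of Lemma~\ref{lem.real} is real.

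Let $W_{-s}$ be the part of Lie length $\ge s$. Both the differential of $\fl$ and the bracket with a Maurer--Cartan element increase the length. So $\gr^W_{-s}\fg_\gamma=\fl^{(s)}\otimes A_X^*$, with the de Rham differential. The same holds over $X\times[0,1]$ for the Maurer--Cartan element of a homotopy, and restriction to either end is then a $W$-filtered quasi-isomorphism. Thus $(\fg_\gamma,W)$ is joined to $(\fg_{\gamma_\nabla},W)$ by filtered quasi-isomorphisms that induce the identity on $\fl^{(s)}\otimes H^*(X,\C)$.

Finally,
\[ H^j(\gr^W_{-s}\fg_\gamma)=\bigoplus_w\fl_w^{(s)}\otimes H^{j-s+2w}(X,\C),\]
and the filtration $F$ gives $\fl_w$ the Hodge type $(-w,-w)$. By Hodge theory on $X$, the differential of $\gr^W_{-s}\fg_\gamma$ is strict and this space is pure of weight $j-s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.kahler}]
(1) By Proposition~\ref{prop.strict}, the map $H^*(\fg_\gamma)\to H^*(\fg_\gamma/F^0)$ is surjective and $H^*(\ft)\to H^*(\fg_\gamma/F^0)$ is injective. We argue as in \cite[Lemma 2.1]{IM}. Choose a graded space $H$ of cocycles of $\fg_\gamma$ mapping isomorphically onto $H^*(\fg_\gamma/F^0)$. Then $dt\,H\subset\fh$ is a DG-Lie subalgebra with zero bracket and zero differential, and the inclusion is a quasi-isomorphism.

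Compose $\Sigma$ with an $L_\infty$ quasi-inverse of this inclusion, then with $\varpi$, and then with a linear retraction of $H^*(\fg_\gamma/F^0)[-1]$ onto $\TT^*$. The result is an $L_\infty$ morphism inducing $\tau^{a|b}$. An $L_\infty$ morphism is compatible with obstructions, and an abelian DG-Lie algebra is unobstructed \cite{LMDT}. Hence $\tau^{a|b}$ annihilates all obstructions.

(2) We have $\ev_{k+1}\iota(x)=(k+1)\Tr((Rq)^kxq)$. In the DG-algebra $\bigoplus_kI^k/I^{k+1}$, the cocycle $q=1-dh$ is cohomologous to $1$, and $R$ represents $\pm\At(\sF)$.

(3) First consider two sets of choices for which $(E_0,D_0'')$ and $(E_1,D_1'')$ are isomorphic. Identify the bundles by the component of form degree zero of the isomorphism. The isomorphism then has the form $1+\nu$, with $\nu$ of positive form degree. On $X\times[0,1]$ consider
\[ \widehat D=(1+u\nu)(D_0''+du\,\partial_u)(1+u\nu)^{-1}+(1-u)\nabla_0'+u\nabla_1' .\]
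The two contractions are joined by a smooth path of contractions of the type in Lemma~\ref{lem.contraction}. Indeed, we first move $f$ linearly to a function equal to $1/\lambda$ above a very small threshold, then move the metric linearly, and then move $f$ again.

Filter the forms on $X\times[0,1]$ by the holomorphic degree along $X$. Theorem~\ref{thm.algebraic} gives a map $\widehat\iota\colon\widehat L\to\widehat\ft[-1]$ compatible with restriction to the two ends. The restrictions $\widehat\ft\to\ft_0$ and $\widehat\ft\to\ft_1$ are quasi-isomorphisms, as one sees on $\gr^W$. A cocycle $x\in L_0$ extends to the cocycle $(1+u\nu)x(1+u\nu)^{-1}$ of $\widehat L$, which restricts at $u=1$ to the corresponding cocycle of $L_1$. So the two kernels agree.

Next add to $E$ a contractible summand $E'$, with block diagonal choices and with $\kappa$ below the spectrum of $\Delta$ on $E'$. On $E'$ the sections $\beta_j,D\beta_j$ form a local basis, and \eqref{eq.h} gives $q\beta_j=0$ and $qD\beta_j=-hR\beta_j$. So $q\equiv0$ modulo $I$ on $E'$. By \eqref{eq.iota}, neither $\ft$ nor $\iota(x)$, for $x\in L$, is changed.

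Finally, any two models of $\sF$ are related by a homotopy equivalence. Its mapping cylinder is isomorphic to the sum of either model with a contractible one. This reduces the general case to the two cases just treated.
\end{proof}

\section{Explicit computations and the range of the refinement}\label{sec.examples}

\begin{proof}[Proof of Theorem~\ref{thm.sharp}(1)]
The cohomology of $\fl$ is the Harrison cohomology of $S$ with trivial coefficients, in weights $\le n+1$. Denote its part of length $s$ by $H^{(s)}$. Then $H^{(1)}(\fl)$ is dual to the indecomposables of $S$, and $H^{(s)}=0$ for $s\ge2$ when $S$ is a polynomial ring.

Let $\ev$ be the collection of the maps $\ev_k$ for which $p_k$ is indecomposable in $S$. On $\fl$ it is surjective, and its kernel has cohomology $\bigoplus_{s\ge2}H^{(s)}(\fl)$. Let $\ft'$ be the kernel of $\ev$ on $\ft$. Since $[\gamma,-]$ increases the weight, $H^1(\ft')$ has a filtration whose layers are subquotients of
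\[ \bigoplus_{s\ge2}H^{(s)}(\fl_w)\otimes H^{w+2-s}(X,\Omega_X^{w-1}),\qquad w\le n+1.\]
If $ab=0$, then $S$ is a polynomial ring and these spaces vanish.

If $n<\mu$, then $w\le\mu$, and $S$ agrees with $\Lambda$ in weights $<\mu$. So $H^{(s)}(\fl_w)=0$ for $s\ge2$ and $w<\mu$. We also have $H^{(s)}(\fl_\mu)=0$ for $s\ge3$, because the part of $\fl_\mu$ of length $\ge2$ involves only generators of weight $<\mu$. In the remaining case $s=2$, $w=\mu$, the factor $H^\mu(X,\Omega_X^{\mu-1})$ vanishes.

In both cases $H^1(\ft')=0$, so $\ev$ is injective on $\TT^2$. We conclude by Theorem~\ref{thm.kahler}(2).
\end{proof}

The next lemma makes the second layer of $\tau^{a|b}$ explicit. We write $P_k=\partial P/\partial p_k$, and similarly $P_{jk}$ for the second derivatives.

\begin{lemma}\label{lem.secondary}
Let $x\in L$ be a cocycle with $\tau^{a|b}(x)=0$. Then there are forms $u_k\in A_X^{k-1,*}$ with $\debar u_k=\iota_x(p_k)$, such that $\sum_k\phi(P_k)u_k$ is $\debar$-exact for every $P\in J$.
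\end{lemma}

\begin{proof}
Write $\iota(x)=d_\gamma\big(-\sum v^i\otimes u(e_i)+U\big)$, with $U$ of length $\ge2$. Extend $u$ linearly to $S$, by zero in weight $0$ and in weights $>n+1$. The component of length one of this equation says that $\debar u=\iota_x$. The component of length two says that
\[ \sum_{i,j}[v^i,v^j]\otimes\Big(\frac12u(e_ie_j)-\phi(e_i)u(e_j)\Big)\]
is $\debar$-exact. The $v^i$ are odd, so the brackets $[v^i,v^j]$ are symmetric in $i,j$, and those with $i\le j$ and weight $\le n+1$ are linearly independent. Hence $u$ is a $\phi$-derivation from $S$ to $A_X^{*,*}/\debar A_X^{*,*}$. Apply it to the relation $P=0$ and put $u_k=u(p_k)$.
\end{proof}

Assume from now on that $a,b\ge1$. Let
\[ X=\PP^1\times Y\times T,\]
where $Y$ is a product of projective spaces and $T$ is an elliptic curve. Then $H^{k+2}(X,\Omega^k_X)=0$ for every $k$. Let $z$ be the coordinate on $\PP^1$, and let $\vartheta\neq0$ be an invariant $(0,1)$-form on $T$. Choose the following data:
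\begin{itemize}
\item distinct points $z_1,\ldots,z_4\in\C$, line bundles $N_1,\ldots,N_4$ on $Y$, and signs $\epsilon_1,\ldots,\epsilon_4$;
\item a complex $G=[G^{-1}\to G^0]$ on $Y$, where $G^0$ is a sum of $a-1$ line bundles and $G^{-1}$ is a sum of $b-1$ line bundles.
\end{itemize}
Let $E_\alpha$ be the complex $[\Oh(-z_\alpha)\to\Oh]\boxtimes N_\alpha$, placed in degrees $-1,0$ if $\epsilon_\alpha=1$ and in degrees $-2,-1$ if $\epsilon_\alpha=-1$. Let $\sF$ be the pullback to $X$ of $E=G\oplus\bigoplus E_\alpha$. Since $E_\alpha$ is acyclic away from $z_\alpha$, the complex $\sF$ has local rank at most $(a|b)$.

Choose disjoint discs $U_\alpha$ around the $z_\alpha$, and smaller discs $U'_\alpha$. Let $\rho_\alpha$ be a cutoff function supported in $U_\alpha'$ and equal to $1$ near $z_\alpha$. Put
\[ g_\alpha=\frac{\rho_\alpha-1}{z-z_\alpha},\qquad \omega_\alpha=\debar g_\alpha\wedge dz .\]
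The function $g_\alpha$ is smooth on $\PP^1$. By Stokes' theorem,
\begin{equation}\label{eq.cauchy}
\int_{\PP^1}g\,\omega_\alpha=-2\pi\sqrt{-1}\;g(z_\alpha)\qquad\text{for $g$ holomorphic on }U_\alpha .
\end{equation}

Give $\Oh$ the trivial connection. Give $\Oh(-z_\alpha)$ the connection that has connection form $-g_\alpha dz$ in the frame $z-z_\alpha$. Its curvature is $-\omega_\alpha$, and $\delta$ is parallel outside the support of $\rho_\alpha$. On the line bundles coming from $Y$ use Chern connections. Denote their curvature forms by $l_\alpha$ for $N_\alpha$, by $r_i^+$ for the summands of $G^0$, and by $r_j^-$ for the summands of $G^{-1}$.

Choose the metrics so that $\Delta\le1/2$ on $G$, and so that on $E_\alpha$ the operator $\Delta$ is a function of $z$ which is $\le1/2$ on $U'_\alpha$ and $\ge1$ outside $U_\alpha$. Take $\kappa=3/4$, and take $f=0$ on $[0,1/2]$. Then $h=0$ on $G$, and also on $E_\alpha$ over $U_\alpha'$.

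Outside the support of $\rho_\alpha$ we have $R=l_\alpha\Id$ and $h=\chi\delta^{-1}$ on $E_\alpha$, for a function $\chi$. There $q=(1-\chi)\Id-d\chi\,\delta^{-1}$, and $(Rq)^k$ has supertrace zero. Since $R$ is triangular, we obtain
\begin{equation}\label{eq.phi}
\phi(p_k)=p_k(r^+|r^-)+k\sum_\alpha\epsilon_\alpha\,\omega_\alpha\,l_\alpha^{k-1}.
\end{equation}

Let $\pi_\alpha$ be the projector of $E$ onto $\Oh(-z_\alpha)\boxtimes N_\alpha$. The element
\[ x_\alpha=\Big[D'',\frac{\rho_\alpha\pi_\alpha}{z-z_\alpha}\Big]=(\debar g_\alpha)\pi_\alpha+\frac{\rho_\alpha}{z-z_\alpha}\,\delta\pi_\alpha\]
is a smooth cocycle of $L^1$. Up to a sign independent of $\alpha$, it represents the motion of $z_\alpha$ in the direction $\partial_z$. For $c\in\C^4$ put $x=\vartheta\sum c_\alpha x_\alpha\in L^2$. Only the diagonal part of $x$ contributes to the trace, and $\omega_\alpha\wedge\debar g_\alpha=0$. Hence
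\begin{equation}\label{eq.primitive}
\iota_x(p_k)=\debar u_k^0,\qquad u_k^0=k\sum_\alpha\epsilon_\alpha c_\alpha\,g_\alpha\,\vartheta\,l_\alpha^{k-1}.
\end{equation}

We use two elements of $J$: the rectangular Schur function $P'$, and $P''=P'(p_2,p_4,\ldots)$. In $(a+1|b+1)$ variables they are $\prod(x_i-y_j)$ and $\prod(x_i^2-y_j^2)$. For $P\in\{P',P''\}$ put
\begin{align*}
Q(l,m)&=\sum_{j,k}jk\,P_{jk}(r^+|r^-)\,l^{j-1}m^{k-1}\\
&=\frac{\partial^2}{\partial s\,\partial t}\Big|_{s=t=0}P(r^+,l+s,m+t\,|\,r^-,l,m).
\end{align*}
For $P'$ this polynomial is
\[ Q'=-(l-m)^2\prod_{i,j}(r_i^+-r_j^-)\prod_i(r_i^+-l)(r_i^+-m)\prod_j(l-r_j^-)(m-r_j^-),\]
of degree $\mu-2$. For $P''$ we get $Q''$ from $Q'$ by squaring all the variables and multiplying by $4lm$. So $Q''$ has degree $2\mu-2$ and is odd in each of $l$ and $m$. In both cases $Q(l,l)=0$.

\begin{lemma}\label{lem.cross}
Assume one of the following:
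\begin{enumerate}
\item[(i)] $P=P'$, $N_2=N_1$, $N_4=N_3$ and $\epsilon=(1,-1,1,-1)$;
\item[(ii)] $P=P''$, $N_2=N_1^{-1}$, $N_4=N_3^{-1}$ and $\epsilon=(1,1,1,1)$.
\end{enumerate}
Suppose that $Q(l_1,l_3)\ne0$ in $H^*(Y,\C)$, and that the cross ratio
\[ \frac{(z_1-z_3)(z_2-z_4)}{(z_1-z_4)(z_2-z_3)}\]
has nonzero derivative in the direction $c$. Then $\tau^{a|b}(x)\neq0$.
\end{lemma}

\begin{proof}
Since $P\in J$, we have the polynomial identity $P(r^+,l+s\,|\,r^-,l)=0$. Its derivative at $s=0$ is $\sum_k kP_k(r^+|r^-)l^{k-1}$, so $P_k(r^+|r^-)=0$ for all $k$. The products $\omega_\alpha\omega_\beta$ vanish, and \eqref{eq.phi} gives
\[ \phi(P_k)=\sum_\beta\epsilon_\beta\,\omega_\beta\sum_jj\,P_{jk}(r^+|r^-)\,l_\beta^{j-1}.\]
By \eqref{eq.cauchy} the forms $\omega_\beta$ all have the same class $\omega\neq0$. In both cases $\sum_\beta\epsilon_\beta Q(l_\beta,m)=0$ in $H^*(Y,\C)[m]$. Taking the coefficient of $m^{k-1}$, we see that every $\phi(P_k)$ is $\debar$-exact.

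It follows that the Dolbeault class of $\sum\phi(P_k)u_k$ does not depend on the choice of primitives $u_k$ of $\iota_x(p_k)$. With the primitives \eqref{eq.primitive} we get
\[ \sum_k\phi(P_k)u_k^0=\sum_{\alpha\ne\beta}\epsilon_\alpha\epsilon_\beta\,c_\alpha\,g_\alpha\omega_\beta\,\vartheta\,Q(l_\alpha,l_\beta).\]
By \eqref{eq.cauchy}, the class of $g_\alpha\omega_\beta$ is $\omega/(z_\alpha-z_\beta)$. So the class of this form is
\[ \omega\,\vartheta\sum_{\alpha<\beta}\epsilon_\alpha\epsilon_\beta\,Q(l_\alpha,l_\beta)\,\frac{c_\alpha-c_\beta}{z_\alpha-z_\beta}.\]
In both cases the class $\epsilon_\alpha\epsilon_\beta Q(l_\alpha,l_\beta)$ is zero for the pairs $12$ and $34$. It is $Q(l_1,l_3)$ for the pairs $13$ and $24$, and $-Q(l_1,l_3)$ for the pairs $14$ and $23$. The sum is therefore $Q(l_1,l_3)$ times the logarithmic derivative of the cross ratio. By the K\"unneth formula the class is nonzero, and Lemma~\ref{lem.secondary} applies.
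\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.sharp}(2)]
Take $Y=\PP^{n-2}$ and $c=(1,0,0,0)$. Let $N_1$, $N_3$ and the summands of $G$ have pairwise distinct positive degrees. Then $Q'(l_1,l_3)$ is a product of $\mu-2$ nonzero multiples of the hyperplane class. It is nonzero for $n\ge\mu$, and case (i) of Lemma~\ref{lem.cross} applies.

In the same way $Q''(l_1,l_3)\ne0$ for $n\ge2\mu$, and case (ii) applies. If $a\ge b$, choose the degrees in $G^{-1}$ smaller than those in $G^0$, and choose $G^{-1}\to G^0$ injective as a map of sheaves. In case (ii) the object $\sF$ is then a sheaf.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.sharp}(3)]
We use case (ii) with $a=b=1$, $G=0$, $Y=(\PP^2)^4$ and
\[ N_1=\Oh(1,-1,0,0),\qquad N_3=\Oh(0,0,1,-1),\qquad (z_1,\ldots,z_4)=(2,-2,\tfrac12,-\tfrac12).\]
In cohomology $l_1^5=l_3^5=0$, so
\[ Q''(l_1,l_3)=-4l_1l_3(l_1^2-l_3^2)^2=8l_1^3l_3^3\neq0.\]

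Let the two generators of the Klein four-group act on $\PP^1$ by $z\mapsto-z$ and $z\mapsto1/z$. Let them act on $Y$ by the permutations $(12)(34)$ and $(13)(24)$ of the factors, and on $T$ by two distinct translations of order two. The action on $X$ is free, and it permutes the four summands $\Oh_{z_\alpha}\boxtimes N_\alpha\boxtimes\Oh_T$ of $\sF$ simply transitively.

The quotient $X'$ is a projective tenfold with $H^{k+2}(X',\Omega^k_{X'})=0$ for all $k$. The sheaf $\sF$ is the pullback of a line bundle $\sF'$ on a smooth divisor isomorphic to $Y\times T$. The space $\Ext^2_{X'}(\sF',\sF')$ is the invariant part of
\[ \Ext^2_X(\sF,\sF)=\bigoplus_\alpha T_{z_\alpha}\PP^1\otimes H^1(T,\Oh_T).\]
It is one dimensional, spanned by the class $x$ for which $c$ is the velocity at $z=2$ of the curve $(z,-z,1/z,-1/z)$.

Along this curve the cross ratio is $(z^2-1)^2/(z^2+1)^2$, which has nonzero derivative at $z=2$. Hence $\tau^{1|1}(x)\ne0$ on $X$. Any set of choices for $\sF'$ pulls back to a set of choices for $\sF$, and the pullback of forms commutes with $\iota$. By Theorem~\ref{thm.kahler}(3), the map $\tau^{1|1}$ is nonzero, hence injective, on $\Ext^2_{X'}(\sF',\sF')$.
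\end{proof}

\begin{remark}
These examples are detected by the second layer of $\tau^{a|b}$. We do not know whether the layers $s\ge3$ reduce the kernel further.
\end{remark}

\section{Deformations of the ambient manifold}\label{sec.families}

Represent $X_B$ by a Maurer--Cartan element $\xi\in A_X^{0,1}(\Theta_X)\otimes\fm_B$. Let $F_B^1\subset A^*_X\otimes B$ be the ideal generated by the forms $\eta+\xi\lrcorner\,\eta$ with $\eta\in A_X^{1,0}$, and let $F^p_B$ be its powers. These ideals are stable under $d$, and the quotients by them are flat over $B$. At the level of sheaves, the quotient by $F^1_B$ is the Dolbeault resolution $\sA_B$ of $\Oh_{X_B}$. Put $I_B=F_B^1\cdot(A\otimes B)$.

We recall how deformations of the sheaf $\sF$ are described in this language. Let $y\in A^1\otimes\fm_B$ satisfy $R_y\in I_B$. Then $D+y$ induces a differential on $\sE_B=\sA_B\otimes E$. This is a bounded complex of $B$-flat $\Oh_{X_B}$-modules reducing to $\sE$, so it resolves a flat deformation of $\sF$.

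Conversely, every flat deformation $\sF_B$ arises in this way. By the local structure of $\sE$, the complex $\Hom_\sA(\sE,-)$ computes $R\!\Hom_{\Oh_X}(\sE,-)$. Moreover $\sA$ is flat over $\Oh_X$ by Malgrange's theorem. So there is an $\sA$-linear quasi-isomorphism $\psi\colon\sE\to\sA\otimes\sF$, and the cone of
\[ \psi_*\colon L\to\Hom_\sA(\sE,\sA\otimes\sF)\]
is acyclic. Suppose that $y$ and a closed lifting of $\psi$ have been found over $B/\fj$. Lift them arbitrarily to $y$ and $\psi_B\colon\sE_B\to\sA_B\otimes\sF_B$. The class of $R_y$ modulo $I_B$ and the differential of $\psi_B$ form a cocycle in this cone tensored with $\fj$. Both can therefore be made zero by correcting the liftings.

In particular, the obstruction $o$ of Theorem~\ref{thm.family} is represented by the class of $R_y$ modulo $I_B$. Here $y$ is any lifting to $B$ of an element describing the given deformation over $B/\fj$.

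\begin{proof}[Proof of Theorem~\ref{thm.family}]
Write $F_B^0$ for $F_B^0(\fg\otimes B)$. Let $y$ be as above, and denote also by $o\in A_X^{0,*}(\End E)\otimes\fj$ the cocycle with $R_y\equiv o$ modulo $I_B$. Since $\fj\,\fm_B=0$, we have modulo $I_B$
\[ y^\natural\equiv y-oh,\qquad R_{y^\natural}\equiv o-d(oh)\equiv oq .\]
Thus $R_{y^\natural}=z+oq$, where $z\in I_B$ reduces to $R^\natural$ modulo $\fm_B$. Expanding the traces as in Section~\ref{sec.lifting} gives
\begin{equation}\label{eq.defect}
\Gamma(y)\equiv\iota(o)\pmod{F_B^0}.
\end{equation}
The element $\Gamma(ty)$ is a homotopy from $\gamma$ to $\Gamma(y)$. Homotopic Maurer--Cartan elements are gauge equivalent \cite{LMDT}, so $\Gamma(y)$ lies in the gauge orbit of $\gamma$.

Suppose that $\tau^{a|b}(o)=0$. Then $\iota(o)\equiv d_\gamma u$ modulo $F^0\fg\otimes\fj$ for some $u\in\fg^0\otimes\fj$. Hence $e^u*\Gamma(y)=\Gamma(y)-d_\gamma u$ lies in $F_B^0$, and $\gamma$ remains Hodge.

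Conversely, suppose that $\gamma'=e^c*\gamma\in F^0_B$ for some $c\in\fg^0\otimes\fm_B$. Write $\Gamma(y)=g*\gamma'$, and consider the groups
\[ \mathcal P=\exp\big(F^0_B\cap(\fg^0\otimes\fm_B)\big),\qquad \mathcal Z=e^c\exp\big(Z^0(\fg_\gamma)\otimes\fm_B\big)e^{-c}.\]
The first preserves $F^0_B$ and the second fixes $\gamma'$. By \eqref{eq.defect} we have
\begin{equation}\label{eq.almost}
g*\gamma'\in F^0_B+\fg\otimes\fj,
\end{equation}
and the same holds for every element of $\mathcal Pg\mathcal Z$.

We claim that $\mathcal Pg\mathcal Z$ meets $\exp(\fg^0\otimes\fj)$. Put $\fm_k=\fm_B^k+\fj$, and assume that this double coset contains $e^u$ with $u\in\fg^0\otimes\fm_k$. Modulo $\fm_{k+1}$ we have $e^u*\gamma'\equiv\gamma'-d_\gamma u$. By \eqref{eq.almost} and the flatness of $(\fg\otimes B)/F_B^0$, the class $\bar u$ of $u$ satisfies
\[ d_\gamma\bar u\in F^0\fg\otimes\fm_k/\fm_{k+1}.\]
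By Proposition~\ref{prop.strict}, $\bar u$ is the sum of a cocycle and an element of $F^0\fg\otimes\fm_k/\fm_{k+1}$. Multiplying $e^u$ by a suitable element of $\mathcal P$ on the left and of $\mathcal Z$ on the right, we reach $\exp(\fg^0\otimes\fm_{k+1})$. The claim follows by induction on $k$.

Consequently $\Gamma(y)=p*\gamma'-d_\gamma u$ for some $p\in\mathcal P$ and $u\in\fg^0\otimes\fj$. By \eqref{eq.defect}, $\iota(o)$ is exact in $(\fg_\gamma/F^0)\otimes\fj$. Since $H^*(\ft)\to H^*(\fg_\gamma/F^0)$ is injective, $\tau^{a|b}(o)=0$.

It remains to prove the last assertion. If $\sF$ extends to $X_B$, we may choose $y$ with $R_y\in I_B$, and then $\Gamma(y)\in F_B^0$. If $\gamma$ remains Hodge on $X_B$, it does so over every quotient of $B$. When $\tau^{a|b}$ is injective on $\Ext^2_X(\sF,\sF)$, the first part therefore extends $\sF$ step by step along a chain of small extensions.
\end{proof}

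\end{document}
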